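\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[Gluing map and sharp shadowing lemma]{Gluing map and sharp shadowing lemma for normally hyperbolic invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary, 37C50; 37C29; 37J40; Secondary, 37D10}
\keywords{Shadowing, correctly aligned windows, scattering map, topological crossing.}

\begin{document}

\begin{abstract}
We prove a shadowing lemma for bi-infinite sequences of windows in a normally hyperbolic invariant manifold of a $C^2$ diffeomorphism, with normal rate $\lambda$ and tangential rate $\mu$. The stable and unstable manifolds only have to cross topologically, so no scattering map is needed. The only condition on the rates is $\lambda\mu<1$. The times between homoclinic excursions are prescribed and may be unbounded. A passage of length $k$ can be made as soon as the adjacent crossings have margins of order $(\lambda\sqrt\mu)^k$, and this threshold is optimal up to a constant, also for symplectic maps. Some margin is necessary: without it, the lemma with bounded times stated by Delshams, Gidea and Rold\'an fails. We also find the sharp condition on the times under which all pseudo-orbits of a scattering map with a given number of excursions are shadowed. For $n$ long passages of equal length it is $\lambda^2\mu^n<1$.
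\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a normally hyperbolic invariant manifold of a map $F$, and suppose that its stable and unstable manifolds meet. Homoclinic excursions and long passages near $\Lambda$ can then be concatenated into itineraries, and one asks which itineraries are followed by orbits of $F$. Delshams, Gidea and Rold\'an \cite[Theorem 6.1]{DGR} reduce this question to the construction of windows inside $\Lambda$. They assume a transverse homoclinic channel, enough of a gap between the rates to make the scattering map smooth, and a sequence of windows aligned in turn by transition maps and by iterates of $F_{\mid\Lambda}$, with large but bounded numbers of iterates.

Several related results are known. Gidea and Robinson \cite[Lemma 7.1]{GR13} give a version for windows without uniform control of the times. Gidea, de la Llave and Seara \cite{GLS} shadow forward infinite pseudo-orbits in which each time is large compared with all the preceding ones, and Gelfreich and Turaev \cite{GT} prove a result of the same kind for finite pseudo-orbits. Clarke, Fejoz and Gu\`ardia \cite{CFG} obtain time estimates when the inner map is a nearly integrable twist map. Anderson, Delshams, Gidea and Rold\'an \cite{ADGR} treat finite orbits of transition maps with a uniform number of iterates. All these results assume a transverse homoclinic channel. Here we remove this assumption, and the gap condition, from the lemma for windows, and we determine how long the passages have to be.

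Our first tool, built in Section \ref{sec:gluing}, is a gluing map. It joins an orbit in the stable fiber of $x\in\Lambda$ to an orbit in the unstable fiber of $F^k(x)$ by a true segment of length $k$. If $\lambda$ is the normal rate and $\mu$ the tangential rate, the errors at the two ends are $O(\lambda^k\mu^{\nu})$ and $O(\lambda^k\mu^{k-\nu})$, where $\nu\in[0,k]$ is at our disposal. The construction is a variant of Shilnikov's boundary value problem \cite{Sh}, which is also the starting point of \cite{GT}. Unlike \cite{GT}, we use no normal form and no smoothness of the foliations.

The second tool, in Section \ref{sec:windows}, is a notion of crossing between a piece of $W^u(\Lambda)$ and a piece of $W^s(\Lambda)$. It is expressed by a degree, and it comes with a number, the margin, which measures its robustness. It takes the place of alignment under the scattering map, and includes that as a special case. The use of degree along a chain of windows is due to Zgliczy\'nski and Gidea \cite{ZG}. Topological crossings were used for periodic points by Burns and Weiss \cite{BW}, and for invariant tori by Gidea and Robinson \cite{GR03}.

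The main result is Theorem \ref{thm:main} in Section \ref{sec:main}: a chain of windows is followed by an orbit, with the prescribed times, whenever the margins exceed the gluing errors. Periodic chains give periodic orbits. Corollary \ref{cor:transition} is the version for transition maps. In Section \ref{sec:pseudo} we deduce an explicit condition on the times under which every pseudo-orbit is shadowed.

It would be natural to hope that no margin is needed, and that long times are always enough. Section \ref{sec:optimal} shows that this is false. We give a counterexample to \cite[Theorem 6.1]{DGR} as it is stated. We then give symplectic examples, for all admissible $\lambda$ and $\mu$, in which our conditions are sharp up to constants. The same examples show that no choice of long times allows all bi-infinite pseudo-orbits to be followed. The Appendix applies the main theorem to chains of invariant tori.

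In practice the result is used as follows:
\begin{itemize}
\item Find windows in $\Lambda$ whose unstable and stable fibers cross, and estimate the margins.
\item Align each arrival window with the next departure window under an iterate of $F_{\mid\Lambda}$.
\item Compare margins and numbers of iterates by means of \eqref{eq:margin}.
\end{itemize}

\section{Preliminaries}

\subsection{Normally hyperbolic invariant manifolds}

Throughout, $M$ is a complete smooth Riemannian manifold of dimension $m$, and $F:M\to M$ is a $C^2$ diffeomorphism. The set $\Lambda=F(\Lambda)$ is a compact connected $C^1$ submanifold of dimension $l\ge1$, possibly with boundary. We assume that there is a continuous invariant splitting $T_\Lambda M=T\Lambda\oplus E^u\oplus E^s$, of dimensions $l,n_u,n_s$, and rates $0<\lambda<\mu^{-1}<1$ with
\[
\|DF^{j}_{\mid E^s}\|\le C\lambda^j,\qquad \|DF^{-j}_{\mid E^u}\|\le C\lambda^j,\qquad
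\|DF^{\pm j}_{\mid T\Lambda}\|\le C\mu^j\qquad(j\ge0).
\]
The letters $C,c$ denote positive constants which may change from line to line. They never depend on the times, the windows or the number of excursions.

We write $d$ for the distance in $M$ and $d_\Lambda$ for the path distance in $\Lambda$; on $\Lambda$ they are equivalent. Put
\[
g(j)=\max_{x\in\Lambda,\ \pm}\|DF^{\pm j}_{x}{}_{\mid T_x\Lambda}\|,\qquad G(j)=g(0)+\dots+g(j).
\]
The maps $F^{\pm j}_{\mid\Lambda}$ are $g(j)$-Lipschitz for $d_\Lambda$. Since $g$ is submultiplicative, $G(i+j)\le G(i)+g(i)(G(j)-1)$. Thus $G$ is increasing and
\begin{equation}\label{eq:G}
G(i+j)\le G(i)G(j),\qquad 1\le G(j)\le C\mu^j .
\end{equation}

For $R>0$ and $x\in\Lambda$ let
\[
W^s_R(x)=\{a\in M \mid d(F^j a,F^j x)\le R\lambda^j\text{ for all }j\ge0\},
\]
and define $W^u_R(x)$ in the same way with $F^{-1}$. The unions over $R$ are the fibers $W^s(x)$ and $W^u(x)$. The local fibers are $C^1$ discs which depend continuously on $x$ in the $C^1$ topology \cite{HPS}. They contract uniformly at the rate $\lambda$ itself. Indeed, along a local stable fiber the stable component satisfies $s_{j+1}=DF\,s_j+O(|s_j|^2)$ with $\sum|s_j|$ bounded, and Gronwall's inequality applies.

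\subsection{Scattering map and transition map}\label{sub:scattering}

The notions in this subsection come from \cite{DLS,DGR}. They are not used in Theorem \ref{thm:main}.

The wave maps $\Omega_+$ and $\Omega_-$ send the points of $W^s(x)$, respectively $W^u(x)$, to $x$. A \emph{homoclinic channel} is an $l$-dimensional $C^1$ submanifold $\Gamma$ of $M$, of $W^u(\Lambda)$ and of $W^s(\Lambda)$, such that
\begin{equation}\label{eq:transverse}
T_zM=T_z\Gamma\oplus T_zW^u(\Omega_-z)\oplus T_zW^s(\Omega_+z)\qquad(z\in\Gamma),
\end{equation}
and such that the restrictions $\Omega^\Gamma_\pm$ are $C^1$ diffeomorphisms onto open subsets of $\Lambda\setminus\partial\Lambda$. The \emph{scattering map} is $S=\Omega_+^\Gamma\circ(\Omega_-^\Gamma)^{-1}$, and the \emph{transition maps} are the maps $F^{N^+}\circ S\circ F^{N^-}$.

Let $\Gamma_0\subset\Gamma$ be compact. Near $z\in\Gamma_0$, each of the two fibers through $z$ is a graph over a ball of fixed radius in its tangent space. This gives parametrizations $\sigma^u_z,\sigma^s_z$, continuous in $(z,v)$, and a number $R$ such that, uniformly on $\Gamma_0$,
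\begin{equation}\label{eq:fibers}
\sigma^u_z(v)\in W^u_R(\Omega_-z),\qquad \sigma^s_z(v)\in W^s_R(\Omega_+z),\qquad
\exp_z^{-1}\sigma_z^{u,s}(v)=v+o(|v|).
\end{equation}

\subsection{Degree}

A continuous map from an open subset of $\R^N$ to $\R^N$ with compact zero set has a Brouwer degree at $0$. We use the following standard properties \cite{GD}. Non-zero degree implies the existence of a zero. The degree depends only on the map near its zero set, and it is multiplicative under Cartesian products. It is constant along a homotopy which is defined on a relatively open subset of $[0,1]\times\R^N$ and has compact zero set. A continuous injective map with a zero has degree $\pm1$, and composing with such a map that fixes $0$ changes the degree at most in sign.

\section{Gluing map}\label{sec:gluing}

The sum of an orbit in a stable fiber and an orbit in an unstable fiber is an approximate orbit. Its defect is the product of the two displacements, which is of order $\lambda^k$ at every step of a passage of length $k$. We correct the tangential part of the defect backwards before a time $\nu$, and forwards after it.

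\begin{proposition}\label{prop:gluing}
For every $R>0$ there are $C_1,k_1$ with the following property. For all integers $k\ge k_1$ and $0\le\nu\le k$ there is a continuous map $(x,a,b)\mapsto z=Z_{k,\nu}(x,a,b)\in M$, defined for $x\in\Lambda$, $a\in W^s_R(x)$, $b\in W^u_R(F^kx)$, such that for $0\le j\le k$
\begin{equation}\label{eq:gluing}
\begin{split}
d(F^jz,F^ja)&\le C_1\big(\lambda^{k-j}+\lambda^kG(|j-\nu|)\big),\\
d(F^jz,F^{j-k}b)&\le C_1\big(\lambda^{j}+\lambda^kG(|j-\nu|)\big).
\end{split}
\end{equation}
In particular, $d(z,a)\le2C_1\lambda^kG(\nu)$ and $d(F^kz,b)\le 2C_1\lambda^kG(k-\nu)$.
\end{proposition}

\begin{proof}
\textit{Step 1.} We write the equation for the correction. Let $x_j=F^jx$. On a ball of fixed radius $\rho_*$ in $T_{x_j}M$ we have
\[
\exp^{-1}_{x_{j+1}}\circ F\circ\exp_{x_j}(v)=A_jv+N_j(v),\qquad A_j=DF_{x_j},
\]
with $N_j(0)=0$, $DN_j(0)=0$ and $\|D^2N_j\|\le L$. Let $j_0$ be a large integer, to be fixed below, with $4R\lambda^{j_0}\le\rho_*$. Until Step 4 we work in the range $j_0\le j\le k-j_0$. We may suppose that $\nu$ is in this range, because moving $\nu$ by at most $j_0$ changes $G(|j-\nu|)$ by a factor at most $G(j_0)$.

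Put $\alpha_j=\exp_{x_j}^{-1}F^ja$ and $\beta_j=\exp_{x_j}^{-1}F^{j-k}b$, so that $|\alpha_j|\le R\lambda^j$ and $|\beta_j|\le R\lambda^{k-j}$. The points $\exp_{x_j}(\alpha_j+\beta_j+w_j)$ form an orbit if
\begin{equation}\label{eq:w}
w_{j+1}=A_jw_j+h_j(w_j),\qquad h_j(w)=N_j(\alpha_j+\beta_j+w)-N_j(\alpha_j)-N_j(\beta_j).
\end{equation}
Since $h_j(0)$ is a second difference of $N_j$,
\begin{equation}\label{eq:defect}
|h_j(0)|\le L|\alpha_j||\beta_j|\le LR^2\lambda^k .
\end{equation}

\textit{Step 2.} We solve the linear equation. Let $A_{j,i}=DF^{j-i}_{x_i}$, and denote by $h^s,h^u,h^c$ the components of a vector along $E^s,E^u,T\Lambda$. Given $h_i\in T_{x_{i+1}}M$ for $j_0\le i<k-j_0$, the equation $w_{j+1}=A_jw_j+h_j$ has the solution
\[
(\mathcal Th)_j=\sum_{i<j}A_{j,i+1}h_i^s-\sum_{i\ge j}A_{j,i+1}h_i^u
+\sum_{\nu\le i<j}A_{j,i+1}h_i^c-\sum_{j\le i<\nu}A_{j,i+1}h_i^c .
\]
If $\sum'$ denotes the sum over the indices $i$ between $\nu$ and $j$, then
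\begin{equation}\label{eq:T}
|(\mathcal Th)_j|\le C\sum_i\lambda^{|j-i|}|h_i|+C\sideset{}{'}\sum_i g(|j-i|)\,|h_i| .
\end{equation}
Set $\rho_j=\lambda^kG(|j-\nu|)\le C(\lambda\mu)^k$ and $\|w\|=\max_j|w_j|/\rho_j$. By \eqref{eq:defect} and \eqref{eq:T} we have $\|\mathcal Th(0)\|\le B/2$, where $B$ does not depend on $j_0,k,\nu$.

\textit{Step 3.} We show that $w\mapsto\mathcal Th(w)$ contracts the ball $\|w\|\le B$. For large $k$ we have $B\rho_j\le\rho_*/2$, so the map is defined on this ball. With $d_i=\min(i,k-i)$, the Lipschitz constant of $h_i$ there is at most
\[
\ell_i=L(2R\lambda^{d_i}+B\rho_i).
\]
By \eqref{eq:G}, $\rho_i\le G(|j-i|)\rho_j$ and $\sum_n\lambda^nG(n)<\infty$. Hence the first sum in \eqref{eq:T} contributes at most $C\max_i\ell_i$ to the Lipschitz constant of $\mathcal Th$. The second sum contributes at most
\[
C\max_j\sideset{}{'}\sum_i\ell_i\,\frac{G(|j-i|)\,G(|i-\nu|)}{G(|j-\nu|)} .
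\]
Let $i$ lie between $\nu$ and $j$. The larger of the numbers $|j-i|$, $|i-\nu|$ is at most $|j-\nu|$, and the smaller is at most $d_i$. So the quotient is at most $G(d_i)$; we use this for the first term of $\ell_i$. The quotient is also at most $G(|j-i|)$, and $\rho_iG(|j-i|)\le C(\lambda\mu)^k$; we use this for the second term. Altogether, the Lipschitz constant is at most
\[
CR(\lambda\mu)^{j_0}+CBk(\lambda\mu)^k .
\]
We fix $j_0$, and then $k_1>2j_0$, so that this is at most $1/2$ for $k\ge k_1$. We obtain a solution of \eqref{eq:w} with $|w_j|\le B\rho_j$. As the fixed point of a uniform contraction, it depends continuously on $(x,a,b)$.

\textit{Step 4.} Let $z=F^{-j_0}\exp_{x_{j_0}}(\alpha_{j_0}+\beta_{j_0}+w_{j_0})$. For $j_0\le j\le k-j_0$, the two distances in \eqref{eq:gluing} are at most $C(|\beta_j|+|w_j|)$ and $C(|\alpha_j|+|w_j|)$, as required. The remaining $2j_0$ indices only change the constant, since $F^{\pm1}$ are Lipschitz on compact sets.
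\end{proof}

\section{Correctly aligned windows and crossing blocks}\label{sec:windows}

\subsection{Windows}

Let $B^n$ be the closed unit ball of $\R^n$. A \emph{window} $D$ of type $(l_1,l_2)$, where $l_1+l_2=l$, is given by a continuous map $\chi:B^{l_1}\times B^{l_2}\to\Lambda$. We also write $D$ for the image of $\chi$. A parameter $\xi=(p,q)$ is an \emph{exit} parameter if $|p|=1$, and an \emph{entry} parameter if $|q|=1$.

\begin{definition}\label{def:aligned}
Let $D_1,D_2$ be windows with parameters $\xi=(p,q)$ and $\eta=(p',q')$, and let $f:D_1\to\Lambda$ be continuous. We say that $D_1$ is \emph{correctly aligned} with $D_2$ under $f$ if there is a continuous map $K(\xi,\eta)$, with values in the Euclidean space of the variables $(p,q')$, such that:
\begin{itemize}
\item[(i)] $K(\xi,\eta)=0$ implies $f(\chi_1(\xi))=\chi_2(\eta)$;
\item[(ii)] $K(\xi,\eta)\ne0$ if $\xi$ is an exit parameter or $\eta$ is an entry parameter;
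\item[(iii)] the map $(p,q')\mapsto K((p,0),(0,q'))$ has non-zero degree.
\end{itemize}
The windows are \emph{aligned in a chart} if they have the same type, $\chi_2$ extends to a homeomorphism from an open subset of $\R^l$ onto an open subset of $\Lambda$ containing $f(D_1)$, and one can take $K=\chi_2^{-1}f\chi_1(\xi)-\eta$. In that case a \emph{margin} is a number $\rho\in(0,1]$ such that $d_\Lambda(f\chi_1(\xi),\chi_2(\eta))\ge\rho$ for all the pairs in (ii). It exists by compactness.
\end{definition}

The covering relation of \cite{ZG}, which is the notion of alignment followed in \cite{DGR}, implies alignment in a chart. It provides a homotopy $h_t$ from $\chi_2^{-1}f\chi_1$ to a map $(p,q)\mapsto(A(p),0)$ with $\deg A\ne0$, along which $h_t(\xi)-\eta$ satisfies (ii). The degree in (iii) is then $\pm\deg A$. Definition \ref{def:aligned} also allows alignment under the inverse map, as in \cite{ZG}, and the loss of exit directions, as in \cite{DSZ}.

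\subsection{Blocks}

Fix $R>0$. An \emph{unstable block} of size $R$ over a window is a continuous map $P^-(\xi,u)\in W^u_R(\chi(\xi))$, where $u\in B^{n_u}$. Its exit parameters are those with $|p|=1$ or $|u|=1$. A \emph{stable block} is a continuous map $P^+(\xi,s)\in W^s_R(\chi(\xi))$, where $s\in B^{n_s}$. Its entry parameters are those with $|q|=1$ or $|s|=1$. We say that the point $P^\pm(\xi,\cdot)$ lies \emph{over} $\chi(\xi)$.

Choose $\iota>0$ such that $\exp_a^{-1}$ is defined and $2$-Lipschitz on the ball of radius $2\iota$ about $a$, whenever $d(a,\Lambda)\le R$.

\begin{definition}\label{def:cross}
Let $b=P^-(p,q,u)$ and $a=P^+(p',q',s)$ be blocks over two windows of the same type, and let $0<r\le\iota$. We say that $P^-$ \emph{crosses} $P^+$ \emph{with margin} $r$ if:
\begin{itemize}
\item[(i)] $d(a,b)\ge r$ whenever $(p,q,u)$ is an exit parameter or $(p',q',s)$ is an entry parameter;
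\item[(ii)] on the set of parameters where $d(a,b)<r$ there is a continuous family of linear isomorphisms $J:T_aM\to\R^m$ such that the map $(p,u,q',s)\mapsto J\exp_a^{-1}b$, taken at $q=0$, $p'=0$, has non-zero degree.
\end{itemize}
\end{definition}

Suppose, for example, that both blocks lie in one coordinate chart of $M$, that $b-a\ne0$ for the parameters in (i), and that $b-a$ has non-zero degree in $(p,u,q',s)$. Then the blocks cross with a small positive margin, $J$ being the differential of the chart. The manifolds $W^u(\Lambda)$ and $W^s(\Lambda)$ may be tangent, their intersection need not be a manifold, and it need not project injectively along the fibers.

In the transverse case, crossing follows from alignment under $S$, with a comparable margin.

\begin{proposition}\label{prop:channel}
Let $\Gamma_0$ be a compact subset of a homoclinic channel. There are $R,c_0,C_0>0$ with the following property. If a window $D^-\subset\Omega_-(\Gamma_0)$ is aligned in a chart with a window $D^+\subset\Omega_+(\Gamma_0)$ under $S$, with margin $\rho$, then there are blocks $P^\pm$ of size $R$ over $D^\pm$ such that $P^-$ crosses $P^+$ with margin $c_0\rho$. Moreover, if $b=P^-(\xi,u)$, $a=P^+(\eta,s)$, $z=(\Omega_-^\Gamma)^{-1}\chi^-(\xi)$ and $z'=(\Omega_+^\Gamma)^{-1}\chi^+(\eta)$, then
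\begin{equation}\label{eq:key}
d(z,z')+d(b,z)+d(a,z')+|u|+|s|\le C_0\,d(a,b).
\end{equation}
\end{proposition}

\begin{proof}
The parameter sets are contractible. So we can choose continuous families of linear isometries $O^u(\xi)$ from $\R^{n_u}$ onto the tangent space of the unstable fiber at $z$, $O^s(\eta)$ from $\R^{n_s}$ onto that of the stable fiber at $z'$, and $O^c(\eta)$ from $\R^l$ onto $T_{z'}\Gamma$. For a small $\kappa>0$ put
\[
b=P^-(\xi,u)=\sigma^u_z(\kappa O^uu),\qquad a=P^+(\eta,s)=\sigma^s_{z'}(\kappa O^ss).
\]
If $d(a,b)\le\kappa$, the four points $a,b,z,z'$ are within $5\kappa$ of one another. In that case define $v\in\R^l$ by letting $O^cv$ be the orthogonal projection of $\exp_{z'}^{-1}z$ on $T_{z'}\Gamma$. Since $\Gamma$ is $C^1$, we have $d(z,z')\le2|v|$, and \eqref{eq:fibers} gives
\[
\exp_a^{-1}b=O^cv+\kappa O^uu-\kappa O^ss+o(1)\,|(v,\kappa u,\kappa s)| .
\]
Here the vectors are carried to $a$ by parallel transport, and $o(1)\to0$ as $\kappa\to0$, at a rate depending only on $\Gamma_0$. Let $J$ be the inverse of $(v,u,s)\mapsto O^cv+O^uu-O^ss$. It is uniformly bounded, by \eqref{eq:transverse}. We can therefore fix $\kappa$, independently of the windows, so that
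\begin{equation}\label{eq:linear}
|J\exp_a^{-1}b-(v,\kappa u,\kappa s)|\le\tfrac12|(v,\kappa u,\kappa s)| .
\end{equation}
This proves \eqref{eq:key} when $d(a,b)\le\kappa$. In the other case \eqref{eq:key} holds because its left side is bounded.

We have $d_\Lambda(S\chi^-(\xi),\chi^+(\eta))=d_\Lambda(\Omega_+z,\Omega_+z')\le Cd(z,z')$. So, for a small $c_0\le\min(\kappa,\iota)$, the inequality $d(a,b)<c_0\rho$ implies $|u|<1$, $|s|<1$ and $d_\Lambda(S\chi^-(\xi),\chi^+(\eta))<\rho$. This is condition (i) of Definition \ref{def:cross}.

By \eqref{eq:linear} and a linear homotopy, the degree in (ii) equals, up to sign, the degree of $(p,q')\mapsto v$ near the compact set where $z=z'$. For small $v$, let $\zeta$ be the point of $\Gamma$ near $z'(\eta)$ with coordinate $v$, and put $\Theta_\eta(v)=(\chi^+)^{-1}\Omega_+(\zeta)-\eta$. The maps $\Theta_\eta$ are injective, fix $0$, and are continuous in $(\eta,v)$. Near its zero set, the map $K$ of Definition \ref{def:aligned} equals $\Theta_\eta(v)$. The homotopy $\Theta_{\tau\eta}(v)$, $0\le\tau\le1$, shows that $\deg v=\pm\deg K\ne0$.
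\end{proof}

\section{A shadowing lemma without transversality}\label{sec:main}

Let $\mathcal I\subset\Z$ be a finite or infinite interval. A \emph{chain} of size $R$ consists, for each $i\in\mathcal I$, of an integer $k_i>0$, two windows $D_i^+,D_i^-$, a stable block $P_i^+$ over $D_i^+$ and an unstable block $P_i^-$ over $D_i^-$, both of size $R$, such that:
\begin{itemize}
\item[(i)] $D_i^+$ is correctly aligned with $D_i^-$ under $F^{k_i}$;
\item[(ii)] $P_{i-1}^-$ crosses $P_i^+$ with some margin $r_i$, whenever $i-1,i\in\mathcal I$.
\end{itemize}
\emph{Guiding points} for the chain are points $x_i\in D_i^+$ with $F^{k_i}x_i\in D_i^-$, together with points $a_i$ of $P_i^+$ over $x_i$ and $b_i$ of $P_i^-$ over $F^{k_i}x_i$. An orbit $z_{i+1}=F^{k_i}z_i$ \emph{$\delta$-follows} the chain if, for some guiding points,
\begin{equation}\label{eq:follow}
d(F^jz_i,F^ja_i)\le\delta,\qquad d(F^{-j}z_{i+1},F^{-j}b_i)\le\delta\qquad(i\in\mathcal I,\ 0\le j\le k_i/2).
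\end{equation}
This locates the orbit at every time.

\begin{theorem}\label{thm:main}
For every $R>0$ there is $C_*>0$ with the following property. Consider a chain of size $R$ with all $k_i\ge C_*$. Assume that for each $i$ there is an integer $\nu_i\in[0,k_i]$ with
\begin{equation}\label{eq:margin}
r_i\ge C_*\lambda^{k_i}G(\nu_i),\qquad r_{i+1}\ge C_*\lambda^{k_i}G(k_i-\nu_i),
\end{equation}
where an inequality is omitted if its margin is not defined. Then there are an orbit $z_{i+1}=F^{k_i}z_i$ and guiding points $x_i,a_i,b_i$ such that
\[
z_i=Z_{k_i,\nu_i}(x_i,a_i,b_i)\qquad(i\in\mathcal I).
\]
Thus \eqref{eq:gluing} holds along every passage, and the orbit $\delta$-follows the chain with
\[
\delta=C\sup_i\big(\lambda^{k_i/2}+(\lambda\mu)^{k_i}\big).
\]
If $\mathcal I=\Z$ and the data have period $n$ in $i$, the orbit can be chosen with $z_{i+n}=z_i$.
\end{theorem}

By \eqref{eq:G}, condition \eqref{eq:margin} holds for a suitable $\nu_i$ when
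\[
\min(r_i,r_{i+1})\ge C\lambda^{k_i}\qquad\text{and}\qquad r_i\,r_{i+1}\ge C(\lambda^2\mu)^{k_i}.
\]
If $g$ grows polynomially, as it does for an integrable twist map, margins of order $\lambda^{k_i}$ times a power of $k_i$ are enough.

\begin{proof}
The idea is to regard the guiding points as unknowns, and to show by a degree computation that the glued segments can be made to fit together. Let $C_*$ be at least $12C_1$, and so large that Proposition \ref{prop:gluing} applies to all $k\ge C_*$. We first treat $\mathcal I=\{1,\dots,n\}$, together with the periodic case, in which the indices are taken modulo $n$.

\textit{Step 1.} We set up the equations. Let $\xi_i^\pm=(p_i^\pm,q_i^\pm)$ be the parameter of $D_i^\pm$, and put
\[
x_i=\chi_i^+(\xi_i^+),\qquad a_i=P_i^+(\xi_i^+,s_i),\qquad b_i=P_i^-(\xi_i^-,u_i).
\]
In the finite case we set $q_1^+,s_1,p_n^-,u_n$ equal to zero. The remaining variables range over a product $Q$ of closed balls. Let $K_i$ and $J_i$ be the maps given by Definitions \ref{def:aligned} and \ref{def:cross}.

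Let $Q_0\subset Q$ be the closed set where $K_i(\xi_i^+,\xi_i^-)=0$ for all passages and $d(a_i,b_{i-1})\le r_i$ for all crossings. On $Q_0$ the point $b_i$ lies over $F^{k_i}x_i$, so $z_i=Z_{k_i,\nu_i}(x_i,a_i,b_i)$ is defined and continuous. By Proposition \ref{prop:gluing} and \eqref{eq:margin},
\[
d(z_i,a_i)\le r_i/6,\qquad d(F^{k_{i-1}}z_{i-1},b_{i-1})\le r_i/6 .
\]
Therefore the vector
\[
w_i=\exp_{a_i}^{-1}(F^{k_{i-1}}z_{i-1})-\exp_{a_i}^{-1}b_{i-1}-\exp_{a_i}^{-1}z_i\in T_{a_i}M
\]
satisfies $|w_i|\le r_i/2$. The bundle with fiber $T_{a_i}M$ is trivial over $Q$. By Tietze's theorem and a radial retraction, $w_i$ extends continuously to $Q$ with the same bound. For $0\le\tau\le1$ consider the system
\begin{equation}\label{eq:system}
K_i(\xi_i^+,\xi_i^-)=0,\qquad J_i\big(\exp_{a_i}^{-1}b_{i-1}+\tau w_i\big)=0
\end{equation}
on the subset of $Q$ where $d(a_i,b_{i-1})<r_i$ for all crossings. A solution for $\tau=1$ belongs to $Q_0$ and satisfies $F^{k_{i-1}}z_{i-1}=z_i$. So it is enough to find such a solution.

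\textit{Step 2.} We show that the degree of \eqref{eq:system} is defined and independent of $\tau$. Assign the variables $(p_i^+,q_i^-)$ to the first equation, and $(p_{i-1}^-,u_{i-1},q_i^+,s_i)$ to the second. Each variable is assigned exactly once, and each equation has as many components as variables assigned to it.

A solution satisfies $d(a_i,b_{i-1})\le r_i/2$. Hence the solutions form a compact subset of $[0,1]\times Q$. None lies on the boundary of $Q$: Definition \ref{def:aligned}(ii) excludes $|p_i^+|=1$ and $|q_i^-|=1$, and Definition \ref{def:cross}(i) excludes all the other faces.

\textit{Step 3.} We compute the degree for $\tau=0$. In each equation, multiply the variables that are not assigned to it by a parameter $t$, and let $t$ decrease from $1$ to $0$. We do the same in the inequality that defines the domain of that equation. The zeros of this homotopy are given by the closed conditions $K_i=0$, $a_i=b_{i-1}$ at the modified arguments. They avoid the boundary of $Q$ for the same reason as before.

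For $t=0$ the system is a Cartesian product of the maps in Definitions \ref{def:aligned}(iii) and \ref{def:cross}(ii), so its degree is not zero. This proves the finite and the periodic cases.

\textit{Step 4.} If $\mathcal I$ is infinite, we exhaust it by finite intervals. By a diagonal argument, the parameters of the corresponding solutions converge for every $i$ along a subsequence. The equations $K_i=0$ and $F^{k_{i-1}}z_{i-1}=z_i$ pass to the limit, because the gluing maps are continuous.
\end{proof}

We now return to the setting of \cite{DGR}.

\begin{corollary}\label{cor:transition}
Let $\Gamma_0$ be a compact subset of a homoclinic channel $\Gamma$. There is $C>0$ with the following property. For $i\in\Z$, let $D_i^\pm$ be windows, let $N_i^+,N_i^0,N_i^-$ be positive integers, and let $k_i=N_i^++N_i^0+N_i^-$. Assume that:
\begin{itemize}
\item[(i)] $\hat D_i^+=F^{-N_i^+}(D_i^+)\subset\Omega_+(\Gamma_0)$ and $\hat D_i^-=F^{N_i^-}(D_i^-)\subset\Omega_-(\Gamma_0)$;
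\item[(ii)] $D_{i-1}^-$ is aligned in a chart with $D_i^+$ under $F^{N_i^+}\circ S\circ F^{N_{i-1}^-}$;
\item[(iii)] $D_i^+$ is correctly aligned with $D_i^-$ under $F^{N_i^0}$;
\item[(iv)] $\min(\rho_i,\rho_{i+1})\ge C(\lambda\sqrt\mu)^{k_i}$, where $\rho_i$ is a margin for the alignment of $\hat D_{i-1}^-$ with $\hat D_i^+$ under $S$.
\end{itemize}
Then there is an orbit $z_{i+1}=F^{k_i}z_i$, periodic if the data are periodic, with
\begin{gather*}
d(z_i,\Gamma)\le C(\lambda\sqrt\mu)^{\min(k_{i-1},k_i)},\\
d(F^{N_i^+}z_i,D_i^+)+d(F^{-N_i^-}z_{i+1},D_i^-)\le C\lambda^{\min(N_i^+,N_i^-)} .
\end{gather*}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:channel}, the windows $\hat D_i^\pm$ belong to a chain with margins $c_0\rho_i$. Since $\rho_i\le1$, condition (iv) with $C$ large gives $k_i\ge C_*$. It also gives \eqref{eq:margin} with $\nu_i=\lfloor k_i/2\rfloor$, so Theorem \ref{thm:main} applies.

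Both $a_i$ and $b_{i-1}$ are within $C(\lambda\sqrt\mu)^{\min(k_{i-1},k_i)}$ of $z_i$, and \eqref{eq:key} yields the first estimate. From \eqref{eq:gluing} and $\lambda\sqrt\mu<\sqrt\lambda$ we get $d(F^jz_i,F^jx_i)\le C\lambda^{\min(j,k_i-j)}$. This yields the second.
\end{proof}

Condition (iv) is the one that is missing from \cite[Theorem 6.1]{DGR}. It is automatic in two situations. If $\inf_i\rho_i>0$, for instance if only finitely many windows $\hat D_i^\pm$ occur, it holds for all sufficiently large times, bounded or not. And if (iii) holds for arbitrarily large $N_i^0$, as is assumed in \cite{DGR}, it can be achieved by enlarging each $N_i^0$ separately, because the margins do not depend on these numbers. In the second situation the times may become unbounded.

\section{Shadowing of pseudo-orbits}\label{sec:pseudo}

Let $\Gamma_0$ be a compact subset of a homoclinic channel $\Gamma$. A \emph{pseudo-orbit} with times $k_i$ is a sequence of points $\gamma_i\in\Gamma_0$ with $F^{k_i}(\Omega_+\gamma_i)=\Omega_-\gamma_{i+1}$. In other words, $S\circ F^{k_i}$ maps $\Omega_+\gamma_i$ to $\Omega_+\gamma_{i+1}$. An orbit \emph{$\delta$-follows} the pseudo-orbit if \eqref{eq:follow} holds with $a_i=\gamma_i$ and $b_i=\gamma_{i+1}$.

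For times $k_1,\dots,k_n$ put $t_i=k_1+\dots+k_{i-1}$, $T=t_{n+1}$, and
\[
\Delta(k_1,\dots,k_n)=\max_{1\le i\le n}\ \max_{t_i\le t\le t_{i+1}}\lambda^{k_i}\mu^{\min(t,T-t)},
\]
where $t$ is an integer. This is the defect at time $t$, multiplied by the largest amplification it can undergo on the way to the nearer end of the orbit.

\begin{theorem}\label{thm:pseudo}
There is $L>1$, and for every $\eps>0$ there is $\delta>0$, such that:
\begin{itemize}
\item[(a)] a pseudo-orbit with times $k_1,\dots,k_n$ is $\eps$-followed by an orbit if $L^n\Delta(k_1,\dots,k_n)\le\delta$;
\item[(b)] a forward infinite pseudo-orbit is $\eps$-followed by an orbit if $\sum_{i\ge1}L^i\lambda^{k_i}\mu^{k_1+\dots+k_i}\le\delta$.
\end{itemize}
\end{theorem}

Part (b) makes the growth condition of \cite{GLS} explicit; compare also \cite{GT}. Part (a) allows times that are not monotone, and we shall see that it is sharp.

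\begin{proof}
\textit{Step 1.} We enclose a finite pseudo-orbit in a chain. Let $\Gamma_1$ be a compact neighborhood of $\Gamma_0$ in $\Gamma$. For $\gamma\in\Gamma_0$ choose a chart $\psi_\gamma$ of $\Gamma$, defined on a ball of fixed radius in $\R^l$, with values in $\Gamma_1$ and $\psi_\gamma(0)=\gamma$. For small $\rho$, let $D^\pm(\gamma,\rho)$ be the window $\xi\mapsto\Omega_\pm\psi_\gamma(\rho\xi)$, $\xi\in B^l$. By compactness we may assume that the maps $\Omega_\pm\psi_\gamma$ are $L_0$-bi-Lipschitz, and that $D^\pm(\gamma,\rho)$ contains the $d_\Lambda$-ball of radius $\rho/L_0$ about $\Omega_\pm\gamma$.

In these charts $S$ is the identity. So $D^-(\gamma,\rho)$ is aligned in a chart with $D^+(\gamma,\rho')$, with margin $|\rho-\rho'|/L_0$, if $\rho<\rho'$ and both have type $(0,l)$, or if $\rho>\rho'$ and both have type $(l,0)$.

Fix $h\in\{1,\dots,n\}$ and an integer $\nu\in[0,k_h]$, and define
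\begin{equation}\label{eq:e}
\begin{aligned}
e_{h+1}&=\lambda^{k_h}G(k_h-\nu),& e_{i+1}&=3L_0^2G(k_i)(e_i+\lambda^{k_i})&&(i>h),\\
e_h&=\lambda^{k_h}G(\nu),& e_i&=3L_0^2G(k_i)(e_{i+1}+\lambda^{k_i})&&(i<h).
\end{aligned}
\end{equation}
The number $E=e_1+e_{n+1}$ bounds all $e_i$ and all $\lambda^{k_i}$. We assume that it is small. Let $A=L_0C_*/c_0$, where $R$ and $c_0$ come from Proposition \ref{prop:channel} for $\Gamma_1$. Take $D_i^+=D^+(\gamma_i,\rho_i^+)$ and $D_i^-=D^-(\gamma_{i+1},\rho_i^-)$ according to the following table.
\[
\begin{array}{c|cc|cc}
 &\rho_i^+&\text{type of }D_i^+&\rho_i^-&\text{type of }D_i^-\\ \hline
i<h&Ae_i&(l,0)&2A(e_{i+1}+\lambda^{k_i})&(l,0)\\
i=h&Ae_h&(l,0)&Ae_{h+1}&(0,l)\\
i>h&2A(e_i+\lambda^{k_i})&(0,l)&Ae_{i+1}&(0,l)
\end{array}
\]

For $i>h$, the map $F^{k_i}$ sends $D_i^+$ into the interior of $D_i^-$, and Definition \ref{def:aligned} holds with $K=(\chi_i^-)^{-1}F^{k_i}\chi_i^+(\xi)-\eta$. For $i<h$, the map $F^{-k_i}$ sends $D_i^-$ into the interior of $D_i^+$, and we take $K=(\chi_i^+)^{-1}F^{-k_i}\chi_i^-(\eta)-\xi$. For $i=h$, the center of $D_h^+$ is mapped to the center of $D_h^-$, and we take $K=(\xi,\eta)$.

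Proposition \ref{prop:channel} gives crossing blocks with margins
\[
r_i\ge C_*(e_i+\lambda^{k_i})\quad(h<i\le n),\qquad r_i\ge C_*(e_i+\lambda^{k_{i-1}})\quad(2\le i\le h).
\]
At the two ends we use the blocks $P_1^+=(\Omega_+^\Gamma)^{-1}\chi_1^+$ and $P_n^-=(\Omega_-^\Gamma)^{-1}\chi_n^-$, which are constant in $s$ and $u$. The resulting chain satisfies \eqref{eq:margin}, with $\nu_i=k_i$ for $i<h$, $\nu_h=\nu$, and $\nu_i=0$ for $i>h$.

\textit{Step 2.} We claim that for every $\eps>0$ there is $\delta_1>0$ with the following property. If all $\rho_i^\pm\le\delta_1$ and $(\lambda\mu)^{k_h}\le\delta_1$, then any orbit that $\delta_1$-follows this chain $\eps$-follows the pseudo-orbit.

For such an orbit we have $d(a_i,b_{i-1})\le2\delta_1$. By \eqref{eq:key} and the choice of the end blocks, $d(a_i,\gamma_i)$ and $d(b_i,\gamma_{i+1})$ are at most $C\delta_1$. Also, for $0\le j\le k_i$,
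\[
d(F^jx_i,F^j\Omega_+\gamma_i)\le L_0\min\big(G(j)\rho_i^+,\ G(k_i-j)\rho_i^-\big)\le C\delta_1 .
\]
For $i\ne h$ the last inequality follows from \eqref{eq:e}. For $i=h$, the first term of the minimum is at most $C(\lambda\mu)^{k_h}$ if $j+\nu\le k_h$, and the second is otherwise.

It follows that $d(F^ja_i,F^j\gamma_i)\le C\delta_1+2R\lambda^j$. For small $\delta_1$ this is less than $\eps/2$ when $j\ge j_\eps$, where $j_\eps$ depends only on $\eps$. For $j<j_\eps$ the bound $\eps/2$ follows from $d(a_i,\gamma_i)\le C\delta_1$ by uniform continuity, after reducing $\delta_1$. The same argument applies to the backward iterates of $b_i$. With $\delta_1\le\eps/2$, this proves the claim.

\textit{Step 3.} By Steps 1 and 2 and Theorem \ref{thm:main}, the pseudo-orbit is $\eps$-followed as soon as $E$ is below a number that depends only on $\eps$. Solving \eqref{eq:e} and using \eqref{eq:G}, we find
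\[
e_1\le C^h\lambda^{k_h}\mu^{t_h+\nu}+\sum_{i<h}C^i\lambda^{k_i}\mu^{t_{i+1}},\qquad
e_{n+1}\le C^n\Big(\lambda^{k_h}\mu^{T-t_h-\nu}+\sum_{i>h}\lambda^{k_i}\mu^{T-t_i}\Big).
\]
For (a), choose $t_h+\nu=\lfloor T/2\rfloor$. Then $E\le L^n\Delta$ for a suitable $L$. For (b), keep the first $n$ passages and choose $h=n$, $\nu=k_n$. Then $E$ is at most twice the sum in (b). We let $n\to\infty$ and take a limit point of the initial points $z_1$.
\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{The margin cannot be omitted}

Theorem 6.1 of \cite{DGR} assumes that fixed windows $D_i^\pm$ satisfy the alignment conditions (i)--(iii) of Corollary \ref{cor:transition} for bounded sequences $N_i^+,N_i^0,N_i^-$ with arbitrarily large lower bounds. It concludes that, for every $\eps>0$, some orbit passes within $\eps$ of $\Gamma$, $D_i^+$ and $D_i^-$ at the times given by such sequences.

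\begin{proposition}\label{prop:counter}
There is a $C^\infty$ diffeomorphism of $\T^4$, with a normally hyperbolic torus $\Lambda$ on which it is the identity, a compact homoclinic channel $\Gamma$, and windows $D_i^\pm$, $i\in\Z$, with the following properties. Conditions (i)--(iii) of Corollary \ref{cor:transition} hold for every choice of the integers. However, for small $\eps$, no forward orbit both returns to the $\eps$-neighborhood of $\Gamma$ with bounded gaps and enters the $\eps$-neighborhood of $\bigcup_iD_i^\pm$ infinitely often.
\end{proposition}

\begin{proof}
Let $\T=\R/2\pi\Z$. Let $h$ be a hyperbolic automorphism of $\T^2$, and let $p\ne0$ be homoclinic to $0$. Choose a smooth function $\vartheta\ge0$ whose zero set is the closed set $\mathcal O=\{0\}\cup\{h^jp\mid j\in\Z\}$. Let $\Phi^t$ be the flow of $\dot x=\sin x$ on $\T$, and put
\[
F(w,x,y)=(h(w),\Phi^{\vartheta(w)}(x),y),\qquad\Lambda=\{0\}\times\T^2,\qquad\Gamma=\{p\}\times\T^2 .
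\]
Along $\Lambda$ we have $DF=Dh\times\mathrm{Id}$, so $\mu$ can be taken arbitrarily close to $1$. The stable fiber of $(0,x,y)$ consists of the points $(w,\Phi^{-\tau(w)}(x),y)$, where $w$ is on the stable line of $h$ and $\tau(w)=\sum_{j\ge0}\vartheta(h^jw)$. The unstable fibers are similar. Hence $\Gamma$ is a homoclinic channel and $S=\mathrm{Id}$.

Take sequences $\alpha_n,\beta_n\in(1/4,1/2)$, $n\in\Z$, the first strictly decreasing and the second strictly increasing. The rectangles $R_n=\{|x-\pi/2|\le\alpha_n,\ |y|\le\beta_n\}$, with exit direction $x$, are successively aligned under the identity. Put $D_i^+=R_{2i}$ and $D_i^-=R_{2i+1}$. All transition maps and inner iterates are the identity, so (i)--(iii) hold.

Let $\eps<1/2$ be so small that the closed $\eps$-ball $V$ about $p$ meets $\mathcal O$ only at $p$. For each $N$, the set of points of $V$ that return to $V$ within $N$ iterates is compact and does not contain $p$. So $\vartheta$ has a positive lower bound on it. An orbit that returns near $\Gamma$ with bounded gaps therefore has $\sum_{j\ge0}\vartheta(h^jw)=\infty$. If it once comes within $\eps$ of a window, its $x$-coordinate belongs to $(0,\pi)$, and hence tends to $\pi$. Such an orbit eventually stays away from all the windows.
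\end{proof}

\subsection{The thresholds are sharp}

\begin{theorem}\label{thm:sharp}
Let $0<\lambda<\mu^{-1}<1$. There is a $C^\infty$ symplectic diffeomorphism of $\R^2\times\T^2$ with a normally hyperbolic torus $\Lambda$ with these rates and $g(j)=\mu^j$, a compact homoclinic channel with $S=\mathrm{Id}$, and constants $c,\eps_0,\eps_1,k_0,R>0$, such that the following hold.
\begin{itemize}
\item[(a)] For every $n$ and all $k_1,\dots,k_n\ge k_0$, there is a pseudo-orbit with these times that is not $\eps$-followed by any orbit when $\eps<\min(\eps_0,c\Delta(k_1,\dots,k_n))$.
\item[(b)] For every bi-infinite sequence of times $k_i\ge k_0$, there is a pseudo-orbit with these times that is not $\eps_0$-followed by any orbit.
\item[(c)] For every small $\theta>0$, every large $k$ and every integer $\nu\in[0,k]$, there is a chain of size $R$ with three passages and $k_2=k$ that is not $\eps_1$-followed by any orbit. It satisfies the hypotheses of Theorem \ref{thm:main} with $\nu_2=\nu$, except that \eqref{eq:margin} for $i=2$ holds with $\theta C_*$ in place of $C_*$. All three times tend to infinity with $k$.
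\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1.} We define the inner map. Let $\beta=\log\mu$, and let $f$ be the time-one map of the Hamiltonian flow
\[
\dot x=\beta\sin x\cos y,\qquad\dot y=-\beta\cos x\sin y
\]
on $\T^2$. The derivative of this vector field has norm $\beta(|\cos x\cos y|+|\sin x\sin y|)\le\beta$. So $\|Df^{\pm j}\|\le\mu^j$, with equality at the saddle $(0,0)$. The orbit of $\zeta_*=(\pi/2,0)$ goes from $(0,0)$ to $(\pi,0)$ along the line $y=0$.

Consider a solution that starts near $\zeta_*$ and satisfies $|y|\le\pi/3$ on $[0,t]$. On this interval $\frac{d}{dt}\log\tan(x/2)=\beta\cos y\ge\beta/2$. So $1+\cos x$ decays exponentially, and its integral is bounded. Since $\frac{d}{dt}\tan(y/2)=-\beta\cos x\,\tan(y/2)$, we obtain
\begin{equation}\label{eq:expand}
|y(t)|\ge c\,\mu^{|t|}\,|y(0)| .
\end{equation}
The symmetry $(x,t)\mapsto(\pi-x,-t)$ gives the same inequality for negative $t$. As $|\dot y|\le\beta|y|$, the assumption on $y$ holds if $|y|\le1/\mu$ at integer times. Thus a displacement in $y$ at $\zeta_*$ is expanded at the maximal rate in both directions of time.

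\textit{Step 2.} We define $F$. Choose a small closed disc about $\zeta_*$ that is disjoint from the closure of the rest of the $f$-orbit of $\zeta_*$. Let $H\ge0$ be a smooth function supported in this disc, whose Hamiltonian vector field equals $\partial_y$ near $\zeta_*$. Let $\Phi_H^t$ be its flow.

Fix $\varrho\in(1,1/\lambda)$. Let $\Psi$ be an area preserving diffeomorphism of $\R^2$ that is the identity on $[-1,1]^2$ and the translation by $(\varrho,-\varrho)$ near $(0,\varrho)$. It is obtained by translating a small disc along a path outside the square, with a cut-off Hamiltonian. Put
\[
F(s,u,\zeta)=\Big(\Psi\big(\lambda e^{-H(\zeta)}s,\ \lambda^{-1}e^{H(\zeta)}u\big),\ f\big(\Phi_H^{su}(\zeta)\big)\Big).
\]
This is the time-one map of the Hamiltonian $suH(\zeta)$, followed by a product of area preserving maps. Hence it is symplectic. Since $H\ge0$, the torus $\Lambda=\{s=u=0\}$ is normally hyperbolic with rates $\lambda,\mu$.

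Let $p=(\varrho,0)$. For small $v$, the forward iterates of $(\varrho+v,0,\zeta)$ lie on $u=0$, and the backward iterates of $(\varrho,v,\zeta)$ lie on $s=0$. In both cases they converge to $\Lambda$, and their last component moves by $f$. So these two segments belong to the stable and the unstable fiber of $(0,0,\zeta)$. Therefore $\Gamma=\{p\}\times\T^2$ is a homoclinic channel and $S=\mathrm{Id}$.

\textit{Step 3.} We prove (a) and (b). Fix a passage $h$ and an integer $t_*$ with $t_h\le t_*<t_{h+1}$. The points $\gamma_i=(p,f^{t_i-t_*}\zeta_*)$ form a pseudo-orbit. Suppose that an orbit $(s_t,u_t,\zeta_t)$, $0\le t\le T$, $\eps$-follows it, where $\eps\le\eps_0$ and $\eps_0$ is small.

Then $\zeta_t$ is within $\eps$ of $f^{t-t_*}\zeta_*$ for all $t$. So $\zeta_t$ is outside the support of $H$ for $t\ne t_*$. If $\eps_0<1-\lambda\varrho$, then $(s_t,u_t)\in[-1,1]^2$ for $t_h<t<t_{h+1}$. Hence the product $\sigma=s_tu_t$ is constant for $t_h\le t<t_{h+1}$. Closeness to $p$ at the times $t_h$ and $t_{h+1}$ gives
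\[
|s_{t_h}-\varrho|\le\eps,\qquad \big|\lambda^{-k_h}e^{H(\zeta_{t_*})}u_{t_h}-\varrho\big|\le\eps .
\]
Thus $c\lambda^{k_h}\le\sigma\le C\lambda^{k_h}$.

Write $\zeta_{t_*}=(x',y')$. If $k_0$ is large, then $\Phi_H^\sigma(x',y')=(x',y'+\sigma)$. Consequently
\[
\zeta_t=f^{t-t_*}(x',y')\quad(t\le t_*),\qquad\zeta_t=f^{t-t_*}(x',y'+\sigma)\quad(t>t_*).
\]
Applying \eqref{eq:expand} at the two ends of the orbit, we get $\eps\ge c\mu^{t_*}|y'|$ and $\eps\ge c\mu^{T-t_*}|y'+\sigma|$. Since $|y'|+|y'+\sigma|\ge\sigma$,
\[
\eps\ge c\,\lambda^{k_h}\mu^{\min(t_*,T-t_*)} .
\]
Choosing $h$ and $t_*$ to maximize the right side proves (a); leaving out $t_*=t_{h+1}$ costs at most a factor $\mu$. For a bi-infinite pseudo-orbit of the same form, the argument gives $y'=y'+\sigma=0$, which is impossible. This proves (b).

\textit{Step 4.} We prove (c). Put $k_2=k$, and define $k_1,k_3$ by requiring that $\lambda^k\mu^{\nu+k_1}$ and $\lambda^k\mu^{k-\nu+k_3}$ belong to $[1,\mu)$. Since $\lambda\mu<1$, both $k_1$ and $k_3$ tend to infinity with $k$, uniformly in $\nu$. Taking $t=k_1+\nu$ shows that $\Delta\ge1$. By (a), some pseudo-orbit with these times is not $\eps$-followed, where $\eps=\frac12\min(\eps_0,c)$.

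Enclose it in a chain as in Step 1 of the proof of Theorem \ref{thm:pseudo}, with $h=2$, but with the starting values $e_2,e_3$ in \eqref{eq:e} multiplied by $\theta$. Then \eqref{eq:margin} holds for $i=1,3$, and it holds with $\theta C_*$ for $i=2$. Moreover,
\[
e_1+e_4\le C\big(\theta+(\lambda\mu)^{k_1}+(\lambda\mu)^{k_3}\big).
\]
Let $\eps_1$ be the number $\delta_1$ that corresponds to $\eps$ in Step 2 of that proof. The estimates of that step remain valid with the smaller $e_2,e_3$. For small $\theta$ and large $k$, an orbit that $\eps_1$-follows the chain would therefore $\eps$-follow the pseudo-orbit. So there is no such orbit.
\end{proof}

Part (c) shows that, among systems with given rates, condition \eqref{eq:margin} is optimal up to the value of the constant, for every $\nu_i$. In particular, the rate $\lambda\sqrt\mu$ for equal margins cannot be lowered.

Part (a) and Theorem \ref{thm:pseudo} characterize the admissible times. Fix $n$, and let the times $k_1,\dots,k_n$ tend to infinity along a sequence. All pseudo-orbits with these times can be followed with error tending to zero, in every system with rates $\lambda,\mu$, if and only if $\Delta(k_1,\dots,k_n)\to0$. For equal times $\Delta=\lambda^k\mu^{\lfloor nk/2\rfloor}$, and the condition becomes
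\[
\lambda^2\mu^n<1 .
\]

\section*{Appendix}

\subsubsection*{Transition chains of tori} We illustrate Theorem \ref{thm:main} in a situation where there may be no scattering map. The choice of windows is the usual one for transition chains; compare \cite{GR03}.

Suppose that $l=2\ell$, and that an open subset of $\Lambda$ has continuous coordinates $(\phi,I)$, with $\phi\in\T^\ell$, in which $F(\phi,I)=(\phi+\omega(I),I)$. Assume that $\omega$ is continuous and locally injective.

A \emph{connection} from the torus $I=I_0$ to the torus $I=I_1$ is a pair of continuous maps
\[
b(\phi,I,u)\in W^u_R(\phi,I),\qquad a(\phi',I',s)\in W^s_R(\phi',I'),
\]
with values in one coordinate chart of $M$. Here $\phi,\phi'$ range over closed balls in $\R^\ell$, the variables $u,s$ range over $B^{n_u},B^{n_s}$, and $I,I'$ are near $I_0,I_1$. We require that $b(\phi,I_0,u)-a(\phi',I_1,s)$ have no zero on the boundary of its domain, and have non-zero degree. Any isolated intersection of non-zero index between the unstable manifold of the first torus and the stable manifold of the second gives a connection.

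Take finitely many connections and a small $\delta>0$. For each connection, restrict $b$ to $|I-I_0|\le2\delta$, with exit variable $\phi$ in the underlying window. Restrict $a$ to $|I'-I_1|\le\delta$, with exit variable $I'$. By continuity and the example after Definition \ref{def:cross}, these blocks cross with a common margin $r>0$.

Now consider an arrival window $(\phi',I')$ and a departure window $(\phi,I)$ at the same torus $I=I_1$. Let $n_k$ be a point of $2\pi\Z^\ell$ nearest to $k\omega(I_1)$, and put
\[
K=\big(\phi'+k\omega(I')-n_k-\phi,\ I-I'\big).
\]
The second component does not vanish when $|I-I_1|=2\delta$. The first differs from $k(\omega(I')-\omega(I_1))$ by a bounded amount, so for large $k$ it does not vanish when $|I'-I_1|=\delta$. The linear homotopy to $\big(k(\omega(I')-\omega(I_1)),\,I-I_1\big)$ keeps these properties, so the degree is $\pm1$. Hence the two windows are correctly aligned under $F^k$ for all large $k$.

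Theorem \ref{thm:main} now gives a number $k_*$ with the following property. Every bi-infinite concatenation of the given connections is followed by an orbit, with any prescribed passage times $k_i\ge k_*$. Periodic data give periodic orbits. No transversality and no arithmetic condition on the frequencies is needed.

\end{document}
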